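\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Survival Probability of a Gaussian Non-Markovian Process beyond Perturbation Theory: Convergent Bounds and Application to the Ising Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the persistence exponent $\theta$ of a stationary Gaussian walker whose correlator has a cusp, without assuming that it is close to a Markov process. For every strictly positive rational spectrum, $\theta$ is a limit of roots of explicit finite determinants, with an error that decays exponentially in the order. For mixtures of decaying exponentials we obtain nested upper and lower bounds, with a gap controlled uniformly in the number of modes, and the optimal bounds on $\theta$ at given initial slope and correlation time. For the Gaussian closure of the zero temperature Ising chain we find $0.70<\theta<0.73$.
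\end{abstract}

\maketitle

A centered stationary Gaussian process $X(\tau)$ is entirely specified by its correlator $f(\tau)$. Yet it is hard to extract from $f$ the probability $P(\beta)\sim e^{-\theta\beta}$ that $X$ keeps its sign during a long time $\beta$ \cite{Slepian,BMS}. The exponent $\theta$ exists under broad conditions \cite{FFM}. It is known exactly only in special cases, such as the Markov process, random acceleration, fractional Brownian motion and two-dimensional diffusion \cite{exact}. In coarsening systems, where a spin is often modeled as the sign of a Gaussian field, $\theta$ governs the fraction of spins that have never flipped.

We are concerned with correlators that have a cusp at $\tau=0$. Majumdar and Sire \cite{MS} computed $\theta$ for this class to first order around the Markov process. They also gave a partial resummation and a variational upper bound, and applied their results to the Ising model. The first order term was simplified in Ref.~\cite{OCB}, and further resummed and self-consistent formulas were proposed in Ref.~\cite{SMR}. A more recent nonperturbative theory treats the motion after the first passage as Gaussian \cite{Lev}. None of these approximations comes with an error estimate. Comparison with solvable processes gives rigorous bounds \cite{Krug}, but does not in general close the gap between them. Hermite matrix methods \cite{EBM} and convergent perturbation series \cite{AKe} have been developed in discrete time.

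In this Letter we construct, in continuous time, a sequence of explicit equations for $\theta$, and prove that their solutions converge exponentially fast however strong the memory is. For two large classes of correlators the solutions enclose $\theta$ from both sides. The lowest order equations already contain the first order result of Ref.~\cite{MS}. We then treat the test family of that work and the Gaussian closure of the Ising chain.

We normalize $f(0)=1$ and write
\begin{equation}
\kappa=-f'(0^+),\qquad F(s)=\int_0^\infty e^{-s\tau}f(\tau)\,d\tau,\qquad T=F(0).
\end{equation}
We call $f$ {\it rational} if (i) for $\tau>0$ it is a finite sum of decaying exponentials, (ii) $\kappa>0$, and (iii) ${\rm Re}\,F(i\omega)>0$ for all real $\omega$. Complex rates, weights of either sign and polynomial prefactors are allowed in (i). Limits of such correlators are discussed later. The memory kernel $K(\tau)$ is defined by $f'=-\kappa f-K*f$, that is, by its Laplace transform
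\begin{equation}
\hat K(s)=1/F(s)-s-\kappa .
\end{equation}
It vanishes only in the Markov case.

The first step is to embed $X$ in a nondegenerate diffusion. Take a minimal real representation $F(s)=c_0\cdot(s+A_0)^{-1}b_0$. The poles of $F$ lie in ${\rm Re}\,s<0$, we have ${\rm Re}\,F(i\omega)>0$, and $\omega^2{\rm Re}\,F(i\omega)\to\kappa>0$. Under these conditions the Kalman--Yakubovich--Popov lemma \cite{KYP} gives a positive definite matrix $\Pi$ with $\Pi A_0+A_0^{\top}\Pi>0$ and $\Pi b_0=c_0$. Set $A=\Pi^{1/2}A_0\Pi^{-1/2}$ and ${\bf e}=\Pi^{1/2}b_0$. Then $|{\bf e}|=1$ and, taking ${\bf e}$ as the first axis,
\begin{equation}
f(\tau)={\bf e}\cdot e^{-A\tau}{\bf e},\qquad
A=\begin{pmatrix}\kappa&b^{\top}\\ c&D\end{pmatrix},\qquad
\tfrac12(A+A^{\top})\ge\delta>0 .
\label{A}
\end{equation}
Block inversion gives $\hat K(s)=-b\cdot(s+D)^{-1}c$. In two cases $A$ can be written down at once. In the {\it symmetric} case, $f=\sum_j w_je^{-\lambda_j\tau}$ with $w_j>0$. We rotate ${\rm diag}(\lambda_j)$ so that $(\sqrt{w_j})$ becomes the first axis, which gives $A=A^{\top}$, and we set $\lambda=\min\lambda_j$. In the {\it antisymmetric} case, $K=\sum_j b_j^2e^{-d_j\tau}$ with $d_j>0$. We take $D={\rm diag}(d_j)$ and $c=-b$, and we set $d_0=\min d_j$.

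The diffusion $dZ=-A^{\top}Z\,d\tau+(A+A^{\top})^{1/2}dW$ leaves the standard Gaussian measure invariant, and its first coordinate has correlator $f$. We write $z=(x,y)$, with $x$ the first coordinate, and use $\langle\cdot\rangle$ and $\|\cdot\|$ for the Gaussian average and $L^2$ norm. The generator $-H$ and its form are given by
\begin{equation}
H=\sum_{i,j}A_{ij}(z_i-\partial_i)\partial_j,\qquad
Q(\phi,\psi)=\langle\nabla\bar\phi\cdot A\nabla\psi\rangle .
\end{equation}
Let $V$ be the space of even functions, $\psi(-z)=\psi(z)$, with $\|\psi\|^2+\|\nabla\psi\|^2<\infty$. It is compactly embedded in $L^2$, as the Hermite expansion shows. Let $V_D\subset V$ consist of the functions that vanish on the wall $x=0$. The restriction of $Q$ to $V_D$ describes the diffusion in $x>0$ killed at the wall. Its semigroup is compact and has a strictly positive kernel. By Jentzsch's theorem, the eigenvalue of least real part is unique, real and algebraically simple, with positive right and left eigenfunctions. Since $P(\beta)$ is the matrix element of the semigroup between constant functions, this eigenvalue is $\theta$.

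We now expand $\psi=\sum_n\psi_n$, where $\psi_n$ collects the Hermite polynomials of degree $n$ in the hidden variables $y$. The component of $\nabla\psi$ of degree $n$ is $\xi_n(\psi)=(\partial_x\psi_n,\nabla_y\psi_{n+1})$, so that
\begin{equation}
Q(\phi,\psi)=\sum_{n\ge0}\big\langle\,\overline{\xi_n(\phi)}\cdot A\,\xi_n(\psi)\big\rangle .
\label{tri}
\end{equation}
The wall does not mix different degrees, and $Q$ couples only neighboring ones. This suggests two approximations of order $m$:
\begin{equation}
V_m^-=\{\psi\in V:\ \psi_n|_{x=0}=0\ \text{for}\ n\le m\},\qquad
V_m=\{\psi\in V_m^-:\ \psi_n=0\ \text{for}\ n>m\}.
\end{equation}
Clearly $V_m\subset V_D\subset V_m^-$. We denote by $\theta_m$ and $\theta_m^-$ an eigenvalue of least real part of $Q$ on $V_m$ and $V_m^-$, respectively. The first is a Galerkin approximation, and the second is an intermediate problem in the sense of Weinstein \cite{WS}. On $V_0$ the eigenvalues are $\kappa,3\kappa,\dots$, so $\theta_0=\kappa$.

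Both problems reduce exactly to finite determinants. Let $|j,\alpha\rangle$ be the normalized Hermite polynomial of degree $j$ in $x$ and multi-index $\alpha$ in $y$. The operator $H$ preserves the total degree $N=j+|\alpha|$. It therefore splits into finite matrices $H_N$, whose symmetric parts are at least $\delta N$. Let $H_N^{(m)}$ be $H_N$ with the rows and columns $|\alpha|>m$ deleted. Components with odd $|\alpha|$ are odd in $x$ and vanish at the wall automatically. The remaining conditions, for even $|\alpha|\le m$, are
\begin{equation}
\ell_\alpha(\psi)=\sum_{j\ \rm even}v_j\langle j,\alpha|\psi\rangle=0,\qquad
v_{2k}=(-1)^k\sqrt{u_k},\qquad u_k=4^{-k}\binom{2k}{k},
\end{equation}
where $v_j$ is the value at $x=0$ of the $j$th Hermite polynomial. The $\ell_\alpha$ are linearly independent, and they are continuous on $V$ because $u_k=O(k^{-1/2})$. Hence the eigenvalue equation on $V_m$ reads $(H^{(m)}-E)\psi=\sum_\alpha\sigma_\alpha\ell_\alpha$, with Lagrange multipliers $\sigma_\alpha$. Solving block by block and imposing $\ell_\alpha(\psi)=0$, we obtain
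\begin{gather}
\det M(E)=0,\label{det}\\
M_{\alpha\alpha'}(E)=\sum_{N\ \rm even}v_{N-|\alpha|}\,v_{N-|\alpha'|}\,
\big\langle N-|\alpha|,\alpha\big|(H_N^{(m)}-E)^{-1}\big|N-|\alpha'|,\alpha'\big\rangle ,\nonumber
\end{gather}
with $v_j=0$ for $j<0$. The terms are $O(N^{-3/2})$. For $V_m^-$ one replaces $H_N^{(m)}$ by $H_N$.

If $E$ happens to be an eigenvalue of a block, one eliminates only the blocks $N\ge N_0$, where $\delta N_0>{\rm Re}\,E$. The remaining finite system has determinant $\pm\det M\prod_{N<N_0}\det(H_N^{(m)}-E)$, and by roots of Eq.~(\ref{det}) we mean zeros of this product. The roots are then exactly the eigenvalues. On $V_m$, the term $N=2k\ge m$ of the series is $u_k$ times a rational function of $k$. The entries of $M$ can thus be summed by partial fractions, using the Beta integral
\begin{equation}
\sum_{k\ge0}\frac{u_k}{k+a}=\frac{\sqrt\pi\,\Gamma(a)}{\Gamma(a+1/2)}.
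\label{gamma}
\end{equation}

Our main results are the following.

{\bf (I)} {\it For every rational $f$ there are $C<\infty$ and $t>0$ such that, for all large $m$, $\theta_m$ is real and $|\theta_m-\theta|\le Ce^{-2tm}$.}

{\bf (II)} {\it In the symmetric case, $\theta_m^-\le\theta_{m+1}^-\le\theta\le\theta_{m+1}\le\theta_m$. Let $\gamma=1-1/(\kappa T)$, and take any $t>0$ with $\eta=1-\sqrt\gamma\cosh t>0$. Then, for all $m$ and any number of modes,}
\begin{equation}
\theta_m-\theta_m^-\le\frac{4\kappa}{\eta}\,e^{-2t(m-n_1)},\qquad n_1=\frac{2\kappa}{\eta\lambda}.
\label{gap}
\end{equation}
{\it The ratio $e^{-2t}$ may be any number between $(\sqrt{\kappa T}-1)/(\sqrt{\kappa T}+1)$ and $1$.}

{\bf (III)} {\it In the antisymmetric case, suppose that the smallest real root of Eq.~(\ref{det}) on $V_m$ lies below $\kappa+d_0$. Then it is a lower bound on $\theta$ if $m$ is even, and an upper bound if $m$ is odd.}

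The proofs rest on the exponential decay of $\psi_n$ with $n$. We establish it with a weight of Combes--Thomas type \cite{CT}. Let $A_t$ be the matrix (\ref{A}) with $b$ and $c$ replaced by $e^{-t}b$ and $e^tc$. For small $t>0$, the symmetric parts of $A$, $A_t$ and $A_{-t}$ are all at least some $\delta'>0$. Let $\psi$ be a normalized eigenfunction on $V_D$ or $V_m^-$, with a real eigenvalue $E\le E_1$, where $E_1>0$. Put $\chi_n=e^{t\min(n,L)}$, with $L$ an integer, and $\phi=\sum\chi_n\psi_n$.

The function $\sum\chi_n^2\psi_n$ obeys the same wall conditions as $\psi$, so it is an admissible test function. Equation (\ref{tri}) then gives
\begin{equation}
\sum_{n<L}\big\langle\overline{\xi_n(\phi)}\cdot A_t\,\xi_n(\phi)\big\rangle
+\sum_{n\ge L}\big\langle\overline{\xi_n(\phi)}\cdot A\,\xi_n(\phi)\big\rangle=E\|\phi\|^2 ,
\label{weight}
\end{equation}
and so $\delta'\|\nabla\phi\|^2\le E_1\|\phi\|^2$. Let $n_1=2E_1/\delta'$. Since $\|\nabla\phi\|^2\ge\sum n\|\phi_n\|^2$, separating $n\le n_1$ from $n>n_1$ shows that $\|\phi\|^2\le e^{2tn_1}+\|\nabla\phi\|^2/n_1$. Together, these inequalities give
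\begin{equation}
\|\phi\|^2\le2e^{2tn_1},\qquad\|\nabla\phi\|^2\le n_1e^{2tn_1},
\label{decay}
\end{equation}
uniformly in $L$.

To prove (I), apply Eq.~(\ref{decay}) to the principal eigenfunction on $V_D$ and let $L\to\infty$. The truncation of this eigenfunction to $n\le m$ lies in $V_m$, and differs from it by $O(e^{-tm})$ in the norm of $V$. The same holds for the left eigenfunction, because $(A^{\top})_t=(A_{-t})^{\top}$.

We now use the Babu\v{s}ka--Osborn theorem \cite{BO}. It concerns a bounded coercive form on a space compactly embedded in $L^2$, restricted to increasing closed subspaces with dense union. It states that the restricted eigenvalues converge, with their multiplicities and without spurious limit points. For a simple eigenvalue, the error is at most a constant times the product of the distances from the right and left eigenfunctions to the subspace. Here $Q$ is coercive on $V_D$, since $\|\partial_x\psi\|\ge\|\psi\|$ there. Thus one simple eigenvalue lies within $Ce^{-2tm}$ of $\theta$, and it is real by conjugation symmetry. All eigenvalues lie in the fixed sector $|E|\le\|A\|\,{\rm Re}\,E/\delta$. Those of bounded real part therefore stay in a compact set, and for large $m$ the eigenvalue near $\theta$ is $\theta_m$.

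In (II) the form is symmetric, and the ordering follows from the variational principle and the inclusions between the spaces. From $1/T=\kappa-b\cdot D^{-1}b$ we get $b\cdot D^{-1}b=\gamma\kappa$. By the Cauchy--Schwarz inequality, the symmetric parts of $A$ and $A_{\pm t}$ are at least $\eta A_d$, where $A_d={\rm diag}(\kappa,D)\ge\lambda$. We may therefore take $\delta'=\eta\lambda$ and $E_1=\kappa$.

Let $\psi$ be a real normalized minimizer on $V_m^-$, and let $\psi'=\sum_{n\le m}\psi_n\in V_m$. Testing the eigenvalue equation with $\psi'$ gives
\begin{equation}
Q(\psi',\psi')=\theta_m^-\|\psi'\|^2-\langle\partial_x\psi_m\;b\cdot\nabla_y\psi_{m+1}\rangle .
\end{equation}
Take $L>m$ and write $\varrho=e^{-2t(m-n_1)}$. The last term is at most $\frac12e^{-2tm}\langle\xi_m(\phi)\cdot A_d\,\xi_m(\phi)\rangle$ in modulus. By Eqs.~(\ref{weight}) and (\ref{decay}), this is at most $\kappa\varrho/\eta$. Equation (\ref{decay}) also gives $\|\psi'\|^2\ge1-2\varrho$. If $\varrho\le1/4$, the trial function $\psi'$ shows that $\theta_m-\theta_m^-\le2\kappa\varrho/\eta$. Otherwise $\theta_m-\theta_m^-\le\kappa<4\kappa\varrho$. This proves Eq.~(\ref{gap}). Solving $\sqrt\gamma\cosh t<1$ gives the stated range of $e^{-2t}$.

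For (III) we use the monotonicity of truncated resolvents, an idea applied to the exclusion process in Ref.~\cite{LQSY}. As $c=-b$, the equations on $V_m$ have the form $(S_n-E)\psi_n+B_n^*\psi_{n+1}-B_{n-1}\psi_{n-1}=0$. Here $S_n\ge\kappa+nd_0$ is the symmetric diagonal block of $Q$, and all blocks map form domains to their duals. For real $E<\kappa+d_0$ we can eliminate $\psi_m,\dots,\psi_1$ in turn. This leaves ${\cal R}_0\psi_0=0$, where
\begin{equation}
{\cal R}_m=S_m-E,\qquad{\cal R}_n=S_n-E+B_n^*{\cal R}_{n+1}^{-1}B_n ,
\end{equation}
and ${\cal R}_n>0$ for $n\ge1$.

Raising the order from $m$ to $m'>m$ increases ${\cal R}_m$, and each inversion reverses the inequality. So ${\cal R}_0$ increases if $m$ is even and decreases if $m$ is odd. Its lowest eigenvalue is continuous in $E$ and positive for $E<\kappa$, and it first vanishes at the smallest real root. Call this root $r_m$, and put $r_m=\kappa+d_0$ if there is none below that value. Then $r_m\le r_{m'}$ for even $m$, and $r_m\ge r_{m'}$ for odd $m$. By (I), $r_{m'}\to\min(\theta,\kappa+d_0)$, which proves (III).

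At $m=1$ the determinants are scalars. Since $\langle N,0|e^{-\tau H}|N,0\rangle=f(\tau)^N$ and $\sum u_kf^{2k}=(1-f^2)^{-1/2}$, the lower bound $\theta_1^-$ of the symmetric case is the unique solution in $(0,2\lambda)$ of
\begin{equation}
\frac1E=\int_0^\infty e^{E\tau}\left[\frac1{\sqrt{1-f(\tau)^2}}-1\right]d\tau .
\label{low}
\end{equation}
This is the Wilemski--Fixman closure of reaction kinetics \cite{WF}, whose variational character for reversible dynamics is known \cite{Doi}. It appears here as the first member of a convergent sequence. On $V_1$, the blocks of $H_N^{(1)}$ are $N\kappa$, $\sqrt N\,b^{\top}$, $\sqrt N\,c$ and $(N-1)\kappa+D$, so $\theta_1$ solves
\begin{equation}
\frac1E=\sum_{k\ge1}\frac{u_k}{2k\kappa-E+2k\,\hat K\big((2k-1)\kappa-E\big)} .
\label{up}
\end{equation}
Around $f=e^{-\lambda\tau}$, the right-hand sides of both equations have the first variation $\sum_k2ku_k\,\delta F((2k-1)\lambda-E)$. By Eq.~(\ref{gamma}), the unperturbed $M(E)$ has slope $\pi/(2\lambda^2)$ at its root $E=\lambda$. Both equations therefore give
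\begin{equation}
\delta\theta=-\frac{2\lambda^2}{\pi}\int_0^\infty\frac{\delta f(\tau)\,d\tau}{(1-e^{-2\lambda\tau})^{3/2}},
\end{equation}
which is the result of Ref.~\cite{MS} in the form of Ref.~\cite{OCB}.

We can also say exactly how far $\kappa$ and $T$ determine $\theta$. Let $\nu(h)$ be the lowest eigenvalue of $-\partial_x^2+x\partial_x$ on $(-h,\infty)$ with a wall at $-h$, and let $\varphi_h$ be its normalized eigenfunction. It is the smallest index at which the parabolic cylinder function ${\cal D}_\nu(-h)$ vanishes \cite{SMR}. It is continuous in $h$, and $\nu(0)=1$.

{\bf (IV)} {\it In the symmetric case, if $f$ is not a single exponential,}
\begin{equation}
\frac1T\le\theta\le\min_h\left[\kappa\,\nu(h)+\frac{h^2}{4(T-1/\kappa)}\right].
\label{range}
\end{equation}
{\it Both bounds are optimal for every pair $(\kappa,T)$ with $\kappa T>1$.}

Indeed, $T={\bf e}\cdot A^{-1}{\bf e}$ implies $A\ge{\bf e}{\bf e}^{\top}/T$. Hence $Q(\psi,\psi)\ge\|\partial_x\psi\|^2/T\ge\|\psi\|^2/T$ on $V_D$. For the upper bound, let ${\bf a}=h(A^{-1}{\bf e}-{\bf e}/\kappa)/(T-1/\kappa)$. This vector satisfies ${\bf e}\cdot{\bf a}=h$, ${\bf e}\cdot A{\bf a}=0$ and ${\bf a}\cdot A{\bf a}=h^2/(T-1/\kappa)$. On $x>0$, take $\psi=\varphi_h(x-h)\exp({\bf a}\cdot z/2-|{\bf a}|^2/4)$. The shift $z\to z+{\bf a}$ gives $\|\psi\|=1$ and $Q(\psi,\psi)=\kappa\nu(h)+{\bf a}\cdot A{\bf a}/4$, as required.

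For optimality, take a $2\times2$ matrix $A$ with $b^2=\gamma\kappa D$, so that $\kappa$ and $T$ do not depend on $D$. Write $f=(1-w)e^{-\mu_1\tau}+we^{-\mu_2\tau}$, where $\mu_1+\mu_2=\kappa+D$ and $\mu_1\mu_2=D/T$. In the eigenbasis, $Q=\mu_1\|\partial_1\psi\|^2+\mu_2\|\partial_2\psi\|^2$, and the allowed region is $z_1>-z_2\sqrt{w/(1-w)}$. We bound the first term at fixed $z_2$ by the definition of $\nu$. For the second, expanding $\|\partial_2\psi-z_2\psi/2\|^2\ge0$ gives $\|\partial_2\psi\|^2\ge\langle(z_2^2/4-1/2)\psi^2\rangle$. Thus
\begin{equation}
\theta\ge\min_h\left[\mu_1\nu(h)+\frac{\mu_2(1-w)}{4w}\,h^2\right]-\frac{\mu_2}2 .
\end{equation}
As $D\to0$ we have $\mu_1\to\kappa$, $\mu_2\to0$ and $w/\mu_2\to T-1/\kappa$. So $\theta$ tends to the upper end of Eq.~(\ref{range}).

As $D\to\infty$ we label the rates so that $\mu_1\to1/T$ and $\mu_2\to\infty$. Then $w\mu_2\to\kappa-1/T$. For $\epsilon>0$, the allowed region contains the quadrant $z_1>\epsilon$, $z_2>-h$, with $h=\epsilon\sqrt{(1-w)/w}$. Hence $\theta\le\mu_1\nu(-\epsilon)+\mu_2\nu(h)$. The trial function $\min(1,x+h)$ gives $\nu(h)=O(e^{-(h-1)^2/2})$, and $h^2$ grows like $\mu_2$, so the last term vanishes. Letting $\epsilon\to0$ shows that $\theta\to1/T$, which completes the proof.

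This last limit shows why an error estimate matters. The resummed formula, Eq.~(8) of Ref.~\cite{MS}, reads $\frac4\pi\sqrt{\kappa/T}+\frac1{2\pi}\int_0^\infty W(g)\,d\omega$, where $g=\kappa/[\omega^2{\rm Re}\,F(i\omega)]$ and
\begin{equation}
W(g)=\sum_{n\ge1}\frac{c_n}n\ln[1+4n^2(g-1)]-\ln g,\qquad c_n=\frac{4u_n}{\pi(2n+1)(2n-1)^2}.
\end{equation}
It was proposed for $g\ge1$, which holds throughout the symmetric class. Equation (\ref{gamma}) gives $\sum4nc_n=1$, so $W(g)<0$ for $g>1$ by Bernoulli's inequality. As $D\to\infty$, $g(\mu_2s)\to(1+s^2)/(1+s^2-\gamma)>1$. The resummed formula therefore tends to $-\infty$, while the true exponent tends to $1/T$.

Nonrational correlators are reached by comparison and continuity. Slepian's lemma \cite{Slepian} states that $f\le\tilde f$ implies $\theta[f]\ge\theta[\tilde f]$. A theorem of Dembo and Mukherjee \cite{DM} gives $\theta[f_j]\to\theta[f]$ if $f_j\to f$ pointwise, with $0\le f_j\le Ce^{-\lambda\tau}$ and $1-f_j\le C\tau^a$ for fixed $C,\lambda,a>0$. Let $f=\int_\lambda^\infty e^{-\mu\tau}w(d\mu)$ be any positive mixture that is H\"older continuous at $0$. Rounding the rates down to finer and finer finite grids gives symmetric correlators $f_j\to f$ with $f\le f_j\le e^{-\lambda\tau}$. Hence $\theta[f]=\sup_{j,m}\theta_m^-[f_j]$, and Eq.~(\ref{range}) remains true if $\kappa<\infty$. The first conclusion also covers rougher processes, such as the Edwards--Wilkinson interface \cite{Krug}, for which $f=\cosh^{1/2}(\tau/2)-\sinh^{1/2}(\tau/2)$.

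Let us now evaluate the next order when $b$, $c$ and $D$ are scalars. For $m=2$ or $3$, the matrix $M$ is $2\times2$ and the blocks $H_{2k}$ are tridiagonal. Put $a_j=\kappa(2k-j)+Dj-E$ and $R_j=a_j-bc\,(2k-j)(j+1)/R_{j+1}$. The recursion starts from $R_j=a_j$ at $j=\min(m,2k)$ for $V_m$, and at $j=2k$ for $V_m^-$. Then
\begin{gather}
M_{00}=-\frac1E+\sum_{k\ge1}\frac{u_k}{R_0},\qquad
M_{22}=\sum_{k\ge1}u_{k-1}\frac{a_0a_1-2k\,bc}{R_0R_1R_2},\nonumber\\
M_{02}M_{20}=8(bc)^2\Big(\sum_{k\ge1}\frac{k\,u_k}{R_0R_1R_2}\Big)^2 .
\label{two}
\end{gather}

The relevant root is easy to identify. In the symmetric case, the min--max principle allows only one root below $2\lambda$, which is the second eigenvalue on $V$. In the antisymmetric case, take the trace of $Q$ over a two-dimensional invariant subspace. The real parts of any two roots then add up to at least the sum of the two lowest eigenvalues of the symmetric part. That sum is $4\kappa$ when $D\ge2\kappa$, so a root below $2\kappa$ is the smallest. One of these two criteria applies to each example below.

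The test family of Ref.~\cite{MS} is $f=pe^{-\tau}+(1-p)e^{-2\tau}$, with $p=2\varepsilon/(1+\varepsilon)$. Here $\kappa=2-p$, $D=1+p$ and $bc=p(1-p)$. It is symmetric for $0<p<1$ and antisymmetric for $1<p<2$. In the symmetric range $\kappa T\le9/8$, so the ratio in Eq.~(\ref{gap}) can be taken to be $0.03$. Table~\ref{t1} shows that a $2\times2$ determinant already locates $\theta$ within $10^{-3}$. The simulations reported in Ref.~\cite{MS} had an uncertainty of $\pm0.015$.

We finally consider the Ising model after a quench to zero temperature. In Mazenko's Gaussian closure \cite{Maz}, a spin is the sign of a Gaussian variable. After normalization this variable is stationary in $\tau=\ln L$, where $L$ is the domain size, and the fraction of unflipped spins decays as $L^{-\theta}$. In one dimension its correlator is \cite{MS}
\begin{equation}
f(\tau)=\sqrt{2/(1+e^{2\tau})}=e^{-\tau/2}(\cosh\tau)^{-1/2}.
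\end{equation}
We enclose it between two correlators of the antisymmetric class,
\begin{equation}
f_-=\left(1+\tfrac56\tau\right)e^{-4\tau/3}\ \le\ f\ \le\ f_+=\tfrac1{15}\left(23e^{-\tau}-8e^{-2\tau}\right).
\end{equation}

With $\zeta=e^{-\tau}$, the right inequality is equivalent to $(1-\zeta)(79-289\zeta+304\zeta^2-64\zeta^3)\ge0$. The cubic factor is convex on $[0,1]$. At $\zeta=0.58$ its value exceeds $1$ and its slope lies in $(-1,0)$, so it is positive on $[0,1]$. The left inequality is $e^{5\tau/3}-(1+5\tau/6)^2\cosh\tau\ge0$. All Taylor coefficients of this difference are positive from order $7$ on. Keeping the terms up to that order and using $2\tau^6\le\tau^5+\tau^7$, we bound it below by $\tau^2(0.19-0.062\tau-0.068\tau^2+0.037\tau^3)$. The bracket exceeds $0.06$ for $\tau\ge0$.

We apply (III) with $m=2$ to $f_+$ and with $m=3$ to $f_-$. The roots are given in Table~\ref{t2}, and Slepian's lemma yields
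\begin{equation}
0.70<\theta<0.73 .
\end{equation}
Reference \cite{MS} gave the estimate $0.70$ and the one-sided bound $\theta\le0.736$. In the present units, Ref.~\cite{SMR} gave a resummed value $0.735$, which is now excluded. Its self-consistent value $0.719$ and its simulation result $0.71\pm0.01$ are compatible with our interval. The exact Ising exponent is $3/4$ \cite{DHP}. The closure reproduces the two-time spin correlation of the chain exactly, so the Gaussian assumption alone is responsible for an error between $0.02$ and $0.05$.

To conclude, the expansion around the Markov process can be replaced by the determinant equations (\ref{det}), which converge exponentially for every rational correlator with a cusp. They give two-sided bounds when either the correlator or its memory kernel is a positive sum of exponentials, subject in the second case to the condition in (III). Outside these two classes the constant in (I) is not explicit, and for nonrational correlators we have not obtained a rate. We have not evaluated the closure in two and three dimensions, and the non-Gaussian corrections to the Ising exponent lie outside the method.

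\begin{thebibliography}{99}
\bibitem{Slepian} D. Slepian, Bell Syst. Tech. J. {\bf 41}, 463 (1962).
\bibitem{BMS} A. J. Bray, S. N. Majumdar and G. Schehr, Adv. Phys. {\bf 62}, 225 (2013).
\bibitem{FFM} N. Feldheim, O. Feldheim and S. Mukherjee, Commun. Pure Appl. Math. {\bf 78}, 1949 (2025).
\bibitem{exact} Ya. G. Sinai, Theor. Math. Phys. {\bf 90}, 219 (1992); G. M. Molchan, Commun. Math. Phys. {\bf 205}, 97 (1999); M. Poplavskyi and G. Schehr, Phys. Rev. Lett. {\bf 121}, 150601 (2018).
\bibitem{MS} S. N. Majumdar and C. Sire, Phys. Rev. Lett. {\bf 77}, 1420 (1996).
\bibitem{OCB} K. Oerding, S. J. Cornell and A. J. Bray, Phys. Rev. E {\bf 56}, R25 (1997).
\bibitem{SMR} C. Sire, S. N. Majumdar and A. R\"udinger, Phys. Rev. E {\bf 61}, 1258 (2000).
\bibitem{Lev} N. Levernier, T. V. Mendes, O. B\'enichou, R. Voituriez and T. Gu\'erin, Nat. Commun. {\bf 13}, 5319 (2022).
\bibitem{Krug} J. Krug, H. Kallabis, S. N. Majumdar, S. J. Cornell, A. J. Bray and C. Sire, Phys. Rev. E {\bf 56}, 2702 (1997).
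\bibitem{EBM} S. N. Majumdar, A. J. Bray and G. C. M. A. Ehrhardt, Phys. Rev. E {\bf 64}, 015101(R) (2001); G. C. M. A. Ehrhardt, A. J. Bray and S. N. Majumdar, Phys. Rev. E {\bf 65}, 041102 (2002).
\bibitem{AKe} F. Aurzada and M. Kettner, arXiv:1810.09861; F. Aurzada, D. Bothe, P.-\'E. Druet, M. Kettner and C. Profeta, arXiv:2407.06870.
\bibitem{KYP} H. K. Khalil, {\it Nonlinear Systems}, 3rd ed. (Prentice Hall, 2002), Lemmas 6.1 and 6.3.
\bibitem{WS} A. Weinstein and W. Stenger, {\it Methods of Intermediate Problems for Eigenvalues} (Academic Press, 1972).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{BO} J. E. Osborn, Math. Comp. {\bf 29}, 712 (1975); I. Babu\v{s}ka and J. Osborn, in {\it Handbook of Numerical Analysis}, Vol. II (North-Holland, 1991), p. 641, Secs. 7 and 8.
\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Commun. Math. Phys. {\bf 244}, 455 (2004).
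\bibitem{WF} G. Wilemski and M. Fixman, J. Chem. Phys. {\bf 60}, 866 (1974).
\bibitem{Doi} M. Doi, Chem. Phys. {\bf 11}, 107 (1975); J. J. Portman and P. G. Wolynes, J. Phys. Chem. A {\bf 103}, 10602 (1999).
\bibitem{DM} A. Dembo and S. Mukherjee, Ann. Probab. {\bf 43}, 85 (2015), Theorem 1.6. We use a special case of the version in F. Aurzada and M. Kilian, arXiv:2007.01254, Lemma 1(a).
\bibitem{Maz} G. F. Mazenko, Phys. Rev. B {\bf 42}, 4487 (1990).
\bibitem{DHP} B. Derrida, V. Hakim and V. Pasquier, Phys. Rev. Lett. {\bf 75}, 751 (1995).
\end{thebibliography}

\begin{table}[h]
\caption{Bounds on $\theta$ for the two-exponential family, rounded outward. They are hand evaluations of Eqs.~(\ref{low}), (\ref{up}) and (\ref{two}). The second row encloses $[\theta_3^-,\theta_3]$ for $\varepsilon<1$ and $[\theta_2,\theta_3]$ for $\varepsilon=4/3$. The last two rows are quoted from Ref.~\cite{MS}.}
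\label{t1}
{\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\varepsilon$ & $0.10$ & $0.25$ & $0.50$ & $0.75$ & $4/3$\\ \hline
$m=1$ & 1.697--1.737 & 1.455--1.487 & 1.229--1.242 & 1.093--1.097 & $\le0.914$\\ \hline
$2\times2$ & 1.731--1.732 & 1.479--1.480 & 1.237--1.238 & 1.095--1.096 & 0.912--0.913\\ \hline
Resummation & 1.74 & 1.48 & 1.24 & 1.09 & 0.91\\ \hline
Simulation & 1.72 & 1.47 & 1.22 & 1.09 & 0.91\\ \hline
\end{tabular}}
\end{table}

\begin{table}[h]
\caption{The two correlators that enclose the Gaussian closure of the Ising chain. The entries of $M$ are evaluated by hand from Eqs.~(\ref{two}) and (\ref{gamma}) at the stated value of $E$. The last column is the smallest root of $\det M$.}
\label{t2}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
 & $\kappa$ & $D$ & $bc$ & $m$ & $E$ & $M_{00}$ & $M_{02}M_{20}/M_{22}$ & root\\ \hline
$f_+$ & $7/15$ & $38/15$ & $-184/225$ & 2 & 0.70 & 0.0708 & 0.0716 & 0.7003\\ \hline
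$f_-$ & $1/2$ & $13/6$ & $-25/36$ & 3 & 0.73 & 0.0722 & 0.0687 & 0.7286\\ \hline
\end{tabular}
\end{table}

\end{document}
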